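\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\el}{\underleftarrow{\mathbf{e}}}
\newcommand{\er}{\underrightarrow{\mathbf{e}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{A Short Proof of the Ray--Knight Theorems\\
for Spectrally Negative L\'evy Processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contreras and Rivero showed that the local times of a spectrally negative L\'evy
process, stopped at a first passage time or at an inverse local time, form an
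infinitely divisible process in the space variable. They expressed its L\'evy
measure through excursion measures and gave Poissonian constructions of it. We
deduce these theorems from two short lemmas. The first cuts local time along
excursions, path by path. The second counts the excursions that jump over zero
in two ways, by their starting times and by their crossing times, and this gives
their complete law. The argument uses no resolvent density and no entrance law.
Nor does it use regularity of local times in space, which can fail under the
hypotheses of the theorems.

\bigskip
\noindent{\sc Key words}: Ray--Knight theorem, L\'evy processes, local times,
excursions, duality.\\
MSC 2020 subject classifications: 60G51, 60J55.
\end{abstract}

\section{Introduction}

Throughout, $X=(X_t,t\ge0)$ is a real L\'evy process without upward jumps, and
$S_t=\sup_{r\le t}X_r$. We write its Laplace exponent as
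\[
\Psi(q)=\log\E[e^{qX_1}]
=dq+\tfrac12\Sigma^2q^2+\int_{(-\infty,0)}\big(e^{qx}-1-qx1_{\{x>-1\}}\big)\Pi(dx),
\qquad q\ge0 .
\]
We always assume that
\begin{itemize}
\item[\textbf{(A)}] the paths of $X$ have unbounded variation,
\end{itemize}
and that one of the following holds:
\begin{itemize}
\item[\textbf{(B1)}] $\Psi'(0+)>0$, so that $X$ drifts to $+\infty$;
\item[\textbf{(B2)}] $\Psi'(0+)=0$, so that $X$ oscillates.
\end{itemize}
Under $\PP$ the process starts at $0$, and $\PP_x$ and $\widehat\PP_x$ are the
laws of $x+X$ and $x-X$. The first positive times at which a path is above $x$,
below $x$ and equal to $x$ are $\tau_x^+$, $\tau_x^-$ and $T_x$.

The local time at $y$ of a c\`adl\`ag path $w$ with lifetime $\zeta$ is
\begin{equation}\label{lt}
\ell^y(w)=\limsup_{\varepsilon\downarrow0}\frac1{2\varepsilon}
\int_0^\zeta1_{\{|w(t)-y|<\varepsilon\}}\,dt ,
\end{equation}
and $\ell(w)$ is the function $y\mapsto\ell^y(w)$. Reversing time does not change
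it. We put $L_t^y=\ell^y(X_r,r<t)$ and $\tau(c)=\inf\{t:L_t^0>c\}$, and we fix
$a,c>0$. For a standard Brownian motion, the work of Ray \cite{Ray} and Knight
\cite{Kn} led to the following two descriptions.

\begin{theorem}[First Ray--Knight theorem]
In the Brownian case, $z\mapsto L^{a-z}_{\tau_a^+}$ starts at $0$ and evolves as
a squared Bessel process, with dimension $2$ up to $z=a$ and dimension $0$
afterwards.
\end{theorem}

\begin{theorem}[Second Ray--Knight theorem]
In the Brownian case, $(L^y_{\tau(c)},y\ge0)$ and $(L^{-y}_{\tau(c)},y\ge0)$ are
independent squared Bessel processes with dimension $0$ and initial value $c$.
\end{theorem}

N.~Eisenbaum and H.~Kaspi \cite{EK} showed that jumps destroy the Markov property
in the space variable, so other descriptions are needed. In \cite{LZ}, B.~Li and
X.~Zhou computed joint Laplace transforms of local times by means of scale
functions, and K.~Noba and J.-L.~P\'erez \cite{NP} have recently extended such
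identities to general additive functionals. W.~Xu \cite{Xu1,Xu2} obtained
stochastic Volterra equations in the stable case and in the presence of a
Gaussian component.

Our subject is the pair of Ray--Knight theorems of J.~Contreras and V.~Rivero
\cite[Theorems 3--6]{CR}. They say that both local time processes are infinitely
divisible, identify the L\'evy measures, and build the processes from Poisson
random measures. They appear below under the same numbers. All references to
\cite{CR} are to the preprint of June 2023.

The main difficulty is the law of an excursion that jumps over zero. In \cite{CR}
it is assembled from several pieces. The classification of excursions is taken
from J.~C.~Pardo, J.~L.~P\'erez and V.~Rivero \cite{PPR}. The law of the jump comes
from a compensation formula under the excursion measure and a potential identity
of \cite{PPR}, which rests on the entrance law formula of \cite{FG} and on the
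resolvent density of $X$. The law of the reversed path before the jump is a
further ingredient, stated without proof. When $\Sigma=0$, K.~Noba and K.~Yano
\cite[Theorem 3.4]{NY} obtain the law of the jump in another way, as a limit of
Gerber--Shiu measures, with a separate computation of the normalizing constant.

Here a single double count, Lemma~\ref{count}, gives the classification, the law
of the jump with its constant, and the joint law of the two halves. It requires
no calculus under the excursion measure. The only other step is
Lemma~\ref{cut}, which makes the Poissonian representations pathwise identities.
It replaces the appeal in \cite{CR} to right continuity in space, the two
inductions used there for infinite divisibility, and the comparison of Laplace
transforms used for Theorem~\ref{T5}.

The tools are classical, and our contribution is only the shorter route. Studying
and reversing an excursion measure through an invariant initial measure is an
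idea found in R.~K.~Getoor and M.~J.~Sharpe \cite{GS} and in J.~Pitman \cite{Pi}.
Reversal of a L\'evy path at a crossing jump appears in J.~Bertoin \cite{Be92} and
T.~Duquesne \cite{Du} for excursions from the supremum, and in J.~Bertoin and
M.~Savov \cite{BS} for first passage. Lemma~\ref{count} combines these two ideas.
Lemma~\ref{cut} uses the familiar fact that local time at $y$ grows only when the
path is at $y$.

Section~\ref{prelim} lists the textbook facts that we use. Sections~\ref{second}
and~\ref{first} state the theorems. Section~\ref{aux} contains the two lemmas, and
Section~\ref{proofs} deduces the theorems from them. As a complement we also
recover Theorems 7 and 8 of \cite{CR}, which play no part in the proofs of
Theorems \ref{T3}--\ref{T6}.

\section{Preliminaries on excursions}\label{prelim}

\paragraph{Passage times.}
Zero is regular for itself and for both open half-lines. Almost surely
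$T_a=\tau_a^+<\infty$ and $X_{\tau_a^+}=a$, and under \textbf{(B2)} also
$\tau(c)<\infty$; see \cite[Chapters V and VII]{Be}. Let a superscript $0$ on a
law indicate killing at $T_0$. Then, for $u<0<b$,
\begin{equation}\label{halves}
\widehat\PP^0_b\ \text{ is the law of }(b-X_t,\ t<\tau_b^+),\qquad
\PP^0_u\ \text{ is the law of }(u+X_t,\ t<\tau_{-u}^+).
\end{equation}

\paragraph{Local times.}
The occupation measure of $X$ is a.s.\ absolutely continuous
\cite[Section V.1]{Be}. Hence every piece $w$ of the path satisfies the occupation
formula $\int_0^\zeta f(w(t))dt=\int f(y)\ell^y(w)dy$. Moreover, for each $y$,
almost surely,
\begin{equation}\label{good}
\text{the upper limit defining $L^y_t$ is a limit for all $t$, and
$t\mapsto L^y_t$ is finite and continuous.}
\end{equation}
(In \cite[Section V.1]{Be} the convergence is stated in $L^2$, locally uniformly in
$t$. By Lebesgue's differentiation theorem and Fubini's theorem, for almost every
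starting point it holds a.s.\ at rational $t$, and so at all $t$ by monotonicity.
Any other starting point is hit from one of these lying below it, and the strong
Markov property applies.)

\paragraph{Duality.}
For fixed $t$, the paths $(X_{(t-r)-}-X_t,\ r<t)$ and $(-X_r,\ r<t)$ have the same
law \cite[Lemma II.2]{Be}. The substitution $b=x+X_t$ therefore gives, for
measurable $\Phi\ge0$,
\begin{equation}\label{dual}
\int_\R dx\,\E_x\big[\Phi(X_{(t-r)-},\ r<t)\big]
=\int_\R db\,\widehat\E_b\big[\Phi(X_r,\ r<t)\big].
\end{equation}

\paragraph{Excursions.}
For $s>0$, let $\ee_s$ be the path of $S-X=s-X$ on $[\tau^+_{s-},\tau^+_s)$, and let
$\ee^0_s$ be the path of $X$ on $[\tau(s-),\tau(s))$, whenever these intervals are
not empty. The intervals $(\tau(s-),\tau(s))$ are the components of the complement
in $(T_0,\infty)$ of the closure of $\{t:X_t=0\}$. By It\^o's theorem
\cite[Chapters IV and VII]{Be}, $(\ee_s)$ and $(\ee_s^0)$ are Poisson point
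processes. Their characteristic measures are denoted by $\Nb$ and $N_0$. Under
\textbf{(B1)} the second process is stopped at its first infinite excursion.

If $(\xi_s)$ is a Poisson point process with characteristic measure $n$ and $V\ge0$
is predictable, the compensation formula \cite[Section O.5]{Be} reads
$\E\sum_sV_s(\xi_s)=\E\int_0^\infty n(V_s)ds$. We use it for the excursions
$\ee^0_s$, and for the jumps of $X$, where $n=\Pi$. As in \cite[(5)]{CR}, we set for
measurable $f\ge0$
\[
\cW_f(x)=\exp\Big\{-\int_0^xds\,\Nb\big(1-e^{-\int_0^\zeta f(s-\ee(t))dt}\big)\Big\},
\qquad x\ge0 .
\]

\paragraph{Poisson sums.}
Let $\mathbb L$ be the set of Borel functions $\omega:\R\to[0,\infty]$. Its
$\sigma$-field is generated by the maps $\ip\lambda\omega=\int\omega\,d\lambda$, for
$\sigma$-finite measures $\lambda$. We write $\ip f\omega$ when
$\lambda(dy)=f(y)dy$. Suppose that a measurable process $\psi$ satisfies, a.s.\ for
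each $y$,
\[
\psi(y)=\beta(y)+\int\phi(\xi,y)\,\mathcal N(d\xi)<\infty,
\]
where $\beta,\phi\ge0$ are deterministic and measurable and $\mathcal N$ is a
Poisson random measure with intensity $m$. Then $\psi$ is infinitely divisible: an
$n$th convolution root is obtained from $\beta/n$ and $m/n$. By Fubini's theorem
and the exponential formula \cite[Section O.5]{Be},
\begin{equation}\label{LK}
\E\big[e^{-\ip\lambda\psi}\big]
=\exp\Big\{-\ip\lambda\beta-\int_{\mathbb L}\big(1-e^{-\ip\lambda\omega}\big)\mu(d\omega)\Big\},
\end{equation}
where $\mu$ is the image of $m$ under $\xi\mapsto\phi(\xi,\cdot)$. That is, $\psi$
has drift $\beta$ and L\'evy measure $\mu$.

\section{Second Ray--Knight theorem}\label{second}

\begin{theorem}\label{T3}
Assume {\normalfont\textbf{(A)}} and {\normalfont\textbf{(B2)}}. The random measure
$\widetilde K=\sum_s\delta_{(s,\ell(\ee^0_s))}$ is Poisson with intensity
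$ds\,N_0(\ell\in d\omega)$, and for each $y\in\R$, almost surely,
\[
L^y_{\tau(c)}=c1_{\{y=0\}}+\int_0^c\int_{\mathbb L}\omega(y)\,\widetilde K(ds,d\omega).
\]
The process $(L^y_{\tau(c)},y\in\R)$ is infinitely divisible, with L\'evy measure
$\mu^{(c)}(d\omega)=cN_0(\ell\in d\omega)$.
\end{theorem}

The term $c1_{\{y=0\}}$ is absent from \cite{CR}. It is needed because excursions
from zero have no local time at zero, and it does not affect integrals against
$f(y)dy$.

To describe $\mu^{(c)}$, let $\cE_+$ and $\cE_-$ be the sets of excursions that are
positive, respectively negative, on all of $(0,\zeta)$. Let $\cE_\pm$ consist of
those with $0<\tau_0^-<\zeta$ that are positive on $(0,\tau_0^-)$, jump from
$\cO_0=\ee(\tau_0^--)>0$ to $\mathcal U_0=\ee(\tau_0^-)<0$, and then stay negative.
The two halves of such an excursion, both read away from the jump, are
\[
\el=\big(\ee((\tau_0^--t)-),\ t<\tau_0^-\big),\qquad
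\er=\big(\ee(\tau_0^-+t),\ t<\zeta-\tau_0^-\big).
\]
We put
\[
\rho(db,du)=1_{\{u<0<b\}}\,db\,\Pi(du-b).
\]

\begin{theorem}\label{T4}
Assume {\normalfont\textbf{(A)}} and {\normalfont\textbf{(B2)}}. Then
\[
\mu^{(c)}(d\omega)=cN_0(\ell\in d\omega;\cE_+)+cN_0(\ell\in d\omega;\cE_-)
+cN_0(\ell\in d\omega;\cE_\pm),
\]
and, with $(w,w')$ denoting a generic pair of paths,
\begin{equation}\label{mixed}
N_0(\ell\in d\omega;\cE_\pm)
=\int\rho(db,du)\ \widehat\PP^0_b\otimes\PP^0_u\big(\ell(w)+\ell(w')\in d\omega\big).
\end{equation}
For measurable $f\ge0$, set $f_+=f1_{(0,\infty)}$, $f_-=f1_{(-\infty,0)}$,
$f_{+,b}(r)=f_+(b-r)$ and $f_{-,u}(r)=f_-(u+r)$. Then
$\E[e^{-\ip f{L_{\tau(c)}}}]=\exp\{-cN_0(1-e^{-\ip f\ell})\}$, where
\begin{align*}
N_0\big(1-e^{-\ip f\ell}\big)
={}&N_0\big(1-e^{-\ip{f_+}\ell};\cE_+\big)+N_0\big(1-e^{-\ip{f_-}\ell};\cE_-\big)\\
&+\int\rho(db,du)\big[1-\cW_{f_{+,b}}(b)\,\cW_{f_{-,u}}(-u)\big].
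\end{align*}
\end{theorem}

Each half can be cut again. Let $Y(\ee)$ be the point measure of the excursions of
$\el$ above its running infimum, and $Z(\ee)$ that of the excursions of $\er$ below
its running supremum. In both, an excursion is recorded as a nonnegative path and is
labelled by the level from which it starts. Let $\widehat\kappa(b,\cdot)$ and
$\kappa(u,\cdot)$ be the laws of Poisson random measures with intensities
$1_{(0,b)}(r)dr\,\Nb(d\ee)$ and $1_{(u,0)}(v)dv\,\Nb(d\ee)$. Finally, let $M_+$ and
$M_-$ be the restrictions of $\sum_s\delta_{(s,\ee^0_s)}$ to $\cE_+$ and $\cE_-$, and
let $M_\pm$ be the image of its restriction to $\cE_\pm$ under
$(s,\ee)\mapsto(s,\cO_0,\mathcal U_0,Y,Z)$.

\begin{theorem}\label{T5}
Assume {\normalfont\textbf{(A)}} and {\normalfont\textbf{(B2)}}. Then $M_+$, $M_-$
and $M_\pm$ are independent Poisson random measures, with intensities
\[
ds\,N_0(d\ee;\cE_+),\qquad ds\,N_0(d\ee;\cE_-),\qquad
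ds\,\rho(db,du)\,\widehat\kappa(b,dY)\,\kappa(u,dZ).
\]
For each $y>0$ and $z<0$, almost surely,
\begin{align*}
L^y_{\tau(c)}&=\int_{s\le c}\ell^y(\ee)\,M_+(ds,d\ee)
+\int_{s\le c}\Big[\int_{0<r<b\wedge y}\ell^{y-r}(\ee)\,Y(dr,d\ee)\Big]dM_\pm,\\
L^z_{\tau(c)}&=\int_{s\le c}\ell^z(\ee)\,M_-(ds,d\ee)
+\int_{s\le c}\Big[\int_{u\vee z<v<0}\ell^{v-z}(\ee)\,Z(dv,d\ee)\Big]dM_\pm.
\end{align*}
\end{theorem}

The two iterated integrals are those written in \cite{CR} as integrals against
$M^1_\pm$ and $M^2_\pm$.

\section{First Ray--Knight theorem}\label{first}

\begin{theorem}\label{T6}
Assume {\normalfont\textbf{(A)}}, and {\normalfont\textbf{(B1)}} or
{\normalfont\textbf{(B2)}}. The random measure
$K=\sum_{0<s<a}\delta_{(s,\ell(\ee_{a-s}))}$ is Poisson on $(0,a)\times\mathbb L$ with
intensity $ds\,\Nb(\ell\in d\omega)$, and for each $z\ge0$, almost surely,
\[
L^{a-z}_{\tau_a^+}=\int_0^{a\wedge z}\int_{\mathbb L}\omega(z-s)\,K(ds,d\omega).
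\]
The process $(L^{a-z}_{\tau_a^+},z\ge0)$ is infinitely divisible, with no drift and
with L\'evy measure
\[
\nu^{(a)}(d\omega)=\int_0^ads\,\Nb\big((\ell^{z-s}1_{\{z>s\}},\ z\ge0)\in d\omega\big).
\]
\end{theorem}

The rest of this section is complementary to the four theorems above. It involves
the scale function $W$, the continuous function on $[0,\infty)$ with Laplace
transform $1/\Psi$. By \cite[Theorem 8.1 and Lemma 8.2]{Ky} and
\cite[Section 3.1]{LZ}, for $0<v<x$,
\begin{equation}\label{scale}
\PP_v(\tau_x^+<\tau_0^-)=\frac{W(v)}{W(x)},\qquad
\Nb(H>v)=\frac{W'(v)}{W(v)},\qquad
\PP(L^0_{\tau_v^+}>t)=e^{-t/W(v)},
\end{equation}
where $H=\sup\ee$.

\begin{rem}
Our identities hold almost surely at each level. They therefore hold at all levels
simultaneously whenever both sides are right continuous in space, as is taken for
granted in \cite{CR}. The hypotheses do not guarantee this regularity, which is why
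we use $\mathbb L$ in place of a space of c\`adl\`ag functions. The phenomenon is well
known \cite{MT,Ba}, and here is an example. Let $X$ be centred, with $\Sigma=0$ and
$\Pi(dx)=x^{-2}(\log(1/|x|))^{-1/2}dx$ on $(-1/2,0)$. Then \textbf{(A)} and
\textbf{(B2)} hold and $\Psi(q)\sim2q\sqrt{\log q}$ as $q\to\infty$. Karamata's
Tauberian theorem gives $W(1/n)\sim1/(2\sqrt{\log n})$. The variables
$L^{k/n}_{\tau^+_{(k+1)/n}}$, $k\ge0$, are independent exponentials with mean
$W(1/n)$. The largest of those with $k/n$ in a given open subinterval of $(0,a)$ is of
order $W(1/n)\log n\to\infty$. So $y\mapsto L^y_{\tau_a^+}$ is a.s.\ unbounded on the
rationals of every such interval, and it has no right continuous version.
\end{rem}

The next two results split an excursion under $\Nb$ at its first visit to a level
$x>0$. Let $f\ge0$ be measurable and vanish on $(-\infty,x]$. Put
$f_{x,b}(r)=f(x+b-r)$, $\cO_x=\ee(\tau_x^+)-x$ and $\widehat\Pi(B)=\Pi(-B)$. Under
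$\Nb$, the symbol $L^y_t$ stands for $\ell^y(\ee(r),r<t)$.

\begin{theorem}\label{T7}
Under $\Nb(\,\cdot\mid H>x)$ and given $\cO_x=b\ge0$, the process
$(L^{x+y}_{T_x},y>0)$ has the law of
$\big(\int_{r<y}\ell^{y-r}(\ee)Y(dr,d\ee),\ y>0\big)$ with
$Y\sim\widehat\kappa(b,\cdot)$. The conditional mean of $e^{-\ip f{L_{T_x}}}$ is
$\cW_{f_{x,b}}(b)$. For $b>0$,
\[
\Nb(\cO_x\in db;H>x)
=\int_0^xdv\,W(v)\Big(\frac{W'(v)}{W(v)}-\frac{W'(x)}{W(x)}\Big)\widehat\Pi(db+x-v).
\]
\end{theorem}

In \cite{CR} the contribution of $b=0$ is left out, and the last formula has an
unspecified constant and the opposite sign. The sign above is the right one, since
$W'/W$ is nonincreasing.

Let $\widehat N_x$, $\cE^x_+$ and $\cE^x_\pm$ be the images of $N_0$, $\cE_-$ and
$\cE_\pm$ under $\ee\mapsto x-\ee$.

\begin{theorem}\label{T8}
Put $u_x(f)=\widehat N_x(1-e^{-\ip f\ell};\tau_0^->\zeta)$, and let $\theta$ denote the
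shift. Then
\begin{gather*}
\Nb\big(e^{-\ip f\ell}\circ\theta_{T_x};H>x\big)
=\Nb(H>x)\,\widehat\E^0_x\big[e^{-u_x(f)\ell^x}\big],\\
u_x(f)=\widehat N_x\big(1-e^{-\ip f\ell};\cE^x_+\big)
+\int_{(0,\infty)}\widehat N_x(\cO_x\in db;\tau_0^->\zeta,\cE^x_\pm)
\big[1-\cW_{f_{x,b}}(b)\big].
\end{gather*}
The measure in the last integral equals
$\int_0^xdv\,\frac{W(x-v)}{W(x)}\,\widehat\Pi(db+v)$.
\end{theorem}

\section{Auxiliary results}\label{aux}

The first lemma distributes local time among the excursions.

\begin{lemma}\label{cut}
For each $y\in\R$, almost surely,
\begin{equation}\label{cutA}
L^y_{\tau_a^+}=\sum_{y\vee0<s<a}\ell^{s-y}(\ee_s),
\end{equation}
and, under {\normalfont\textbf{(B2)}},
\begin{equation}\label{cutC}
L^y_{\tau(c)}=c1_{\{y=0\}}+\sum_{0<s\le c}\ell^y(\ee^0_s).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{cut}]
Take a path satisfying \eqref{good}. The measure $dL^y_t$ has no atoms, and the mass
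it gives to an interval is the value of $\ell^y$ on that piece of the path. If $X$ is
continuous at $t$ and $X_t\ne y$, then $L^y$ is constant near $t$, by \eqref{lt}. As
the jump times are countable, $dL^y$ is carried by
\[
\mathcal Z=\{t:X_{t-}=X_t=y\}.
\]

Every $t$ lies in $[\tau^+_{s-},\tau^+_s]$ for $s=S_t$. If $t$ is an endpoint of this
interval and $X$ is continuous at $t$, then $X_t=s$. So the intervals
$(\tau^+_{s-},\tau^+_s)$ cover $\mathcal Z$, except possibly for the two points
$\tau^+_{y-}$ and $\tau^+_y$. Adding their masses gives
\[
L^y_{\tau_a^+}=\sum_{0<s\le a}\ell^y(s-\ee_s)=\sum_{0<s\le a}\ell^{s-y}(\ee_s).
\]
The terms with $s<y$ vanish because $\ee_s\ge0$, and a.s.\ no excursion has index $y$
or $a$. This proves \eqref{cutA}.

If $y\ne0$, then $\mathcal Z$ does not meet the closure of the zero set. It is thus
covered by the intervals $(\tau(s-),\tau(s))$, and \eqref{cutC} follows in the same
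way. If $y=0$, then $L^0_{\tau(c)}=c$ and
$\ell^0(\ee^0_s)=L^0_{\tau(s)}-L^0_{\tau(s-)}=0$, by continuity of $L^0$.
\end{proof}

The second lemma gives the law of the excursions that change sign.

\begin{lemma}\label{count}
The measure $N_0$ is carried by $\cE_+\cup\cE_-\cup\cE_\pm$, and for every measurable
$F\ge0$,
\begin{equation}\label{key}
N_0\big(F(\el,\er);\cE_\pm\big)=\int\rho(db,du)\ \widehat\E^0_b\otimes\E^0_u[F].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{count}]
We work under $\mathbf P=\int_\R dx\,\PP_x$ and write $\mathbf E$ for the
corresponding integral. Given a path $X$, there are only countably many $x$ for which
a jump of $x+X$ starts or ends at zero. Hence, $\mathbf P$-a.e., the sets
$\{t:X_t=0\}$ and $\{t:X_{t-}=0\}$ are equal and closed. As there are no upward jumps,
an excursion that has become negative stays so until it ends. It follows that every
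excursion lies in $\cE_+\cup\cE_-\cup\cE_\pm$, and that those in $\cE_\pm$ correspond
one to one with the times $t>T_0$ at which $X_{t-}>0>X_t$.

\smallskip
\emph{Counting by starting times.} Translation invariance and the occupation formula
give $\mathbf E[L^0_t]=\E\int_\R L^{-x}_tdx=t$. So, for measurable $G\ge0$, the
compensation formula for excursions yields
\begin{equation}\label{start}
\mathbf E\sum_se^{-\tau(s-)}G(\ee^0_s)
=N_0(G)\,\mathbf E\int_0^\infty e^{-\tau(s)}ds
=N_0(G)\,\mathbf E\int_0^\infty e^{-t}dL^0_t=N_0(G).
\end{equation}
In particular, $N_0$ is carried by the three classes.

\smallskip
\emph{Counting by crossing times.} Take $G=F(\el,\er)1_{\cE_\pm}$. Let $A_t$ be the
time at which the reversed path $(X_{(t-r)-},\ r<t)$ first hits zero, with
$A_t=\infty$ if it never does, and let $w_t$ be that path killed at $A_t$. The pair
$(A_t,w_t)$ is predictable. An excursion that crosses zero at time $t$ starts at time
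$t-A_t$. Its half $\el$ is $w_t$, and its half $\er$ is $X_{t+\cdot}$ killed at zero.
List the jump times of $X$ as a sequence of stopping times and apply the strong Markov
property at each. The left side of \eqref{start} becomes
\[
\mathbf E\sum_{t>0}1_{\{A_t<t,\ X_{t-}>0>X_t\}}\,e^{-(t-A_t)}\,
\E^0_{X_t}[F(w_t,\cdot)].
\]
For a path $w$ starting at $b$, put
$h(w)=1_{\{b>0\}}\int_{u<0}\Pi(du-b)\,\E^0_u[F(w,\cdot)]$, and note that $w_t$ starts
at $X_{t-}$. We apply the compensation formula for jumps, then duality \eqref{dual},
and then integrate in $t$:
\begin{align*}
N_0(G)&=\int_0^\infty dt\ \mathbf E\big[e^{-(t-A_t)}h(w_t);\,A_t<t\big]\\
&=\int_0^\infty dt\int_\R db\ \widehat\E_b\big[e^{-(t-T_0)}h(X_r,\,r<T_0);\,T_0<t\big]
=\int_0^\infty db\ \widehat\E^0_b[h].
\end{align*}
The last step uses $\widehat\PP_b(T_0<\infty)=1$ for $b>0$. By the definition of $h$,
this is \eqref{key}.
\end{proof}

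\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{T3}]
The measure $\widetilde K$ is an image of the Poisson measure of excursions, and the
representation is \eqref{cutC}. It is a Poisson sum, so it is infinitely divisible and
\eqref{LK} gives its L\'evy measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
For $N_0$-a.e.\ $\ee\in\cE_\pm$ we have $\ell(\ee)=\ell(\el)+\ell(\er)$. Indeed, only
one half can come near a given level $y\ne0$, and at $y=0$ all three terms vanish
because $\ell^0(\ee)=0$. Lemma~\ref{count} now gives the decomposition of $\mu^{(c)}$
and \eqref{mixed}. Next, \eqref{cutA}, \eqref{LK} and the occupation formula show that,
for $x>0$ and measurable $g\ge0$,
\begin{equation}\label{Wf}
\E\Big[\exp\Big\{-\int_0^{\tau_x^+}g(X_t)dt\Big\}\Big]=\cW_g(x).
\end{equation}
By \eqref{halves}, the mean of $e^{-\ip f\ell}$ is therefore $\cW_{f_{+,b}}(b)$ under
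$\widehat\PP^0_b$ and $\cW_{f_{-,u}}(-u)$ under $\PP^0_u$. The Laplace transform follows
from Theorem~\ref{T3} and \eqref{mixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
The point measures attached to the two paths in \eqref{halves} are
\[
Y=\sum_{0<s<b}\delta_{(b-s,\ee_s)}\qquad\text{and}\qquad
Z=\sum_{0<s<-u}\delta_{(u+s,\ee_s)},
\]
whose laws are $\widehat\kappa(b,\cdot)$ and $\kappa(u,\cdot)$. So \eqref{key} gives the
intensity of $M_\pm$. The three measures are Poisson and independent, being images of
the restrictions of one Poisson measure to disjoint sets. Now use \eqref{cutA} with
$(a,y)$ replaced by $(b,b-y)$ and by $(-u,z-u)$. In view of \eqref{halves} and
\eqref{key}, this shows that, $N_0$-a.e.\ on $\cE_\pm$,
\[
\ell^y(\el)=\int_{0<r<b\wedge y}\ell^{y-r}(\ee')\,Y(dr,d\ee'),\qquad
\ell^z(\er)=\int_{u\vee z<v<0}\ell^{v-z}(\ee')\,Z(dv,d\ee'),
\]
where $(b,u)=(\cO_0,\mathcal U_0)$. The left sides equal $\ell^y(\ee)$ and
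$\ell^z(\ee)$, and we substitute them in \eqref{cutC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T6}]
The map $s\mapsto a-s$ preserves Lebesgue measure on $(0,a)$, so $K$ is Poisson with the
stated intensity. The representation is \eqref{cutA} at $y=a-z$. It is a Poisson sum, so
it is infinitely divisible and \eqref{LK} gives its L\'evy measure.
\end{proof}

This completes the proof of both Ray--Knight theorems. For the two complements we also
use \eqref{scale} and the standard Markov property of $\Nb$: the excursion leaves $0$
continuously and is then strong Markov, with the transitions of $-X$ killed at zero
\cite[Chapters IV and VI]{Be}. In particular, its jumps are compensated by
$dt\,\widehat\Pi$.

\begin{proof}[Proof of Theorem~\ref{T7}]
By regularity $\tau_x^+\le T_x$, and no level above $x$ gains local time before
$\tau_x^+$. Given $\cO_x=b$, the path between these two times is distributed as
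$(x+b-X_t,\ t<\tau_b^+)$. The first two claims follow from \eqref{cutA} and \eqref{Wf}.

Let $0<v<x$. Up to a null set, an excursion hits $v$ exactly when $H>v$, and it hits $v$
after $\tau_x^+$ exactly when $H>x$. From the first visit of either kind onwards, its
mean local time at $v$ is $\E[L^0_{\tau_v^+}]=W(v)$. Subtracting,
\[
\Nb\big(L^v_{\tau_x^+\wedge\zeta}\big)=W(v)\big(\Nb(H>v)-\Nb(H>x)\big).
\]
A jump from $v$ overshoots $x$ by $b$ when its size is $b+x-v$. The compensation formula,
the occupation formula and \eqref{scale} now give the law of $\cO_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T8}]
After $T_x$ the path has law $\widehat\PP^0_x$. Under this law, $\ell^x$ is the index of
the first excursion from $x$ that reaches zero, and it is independent of the Poisson
process of the excursions that do not. That excursion does not go above $x$ before it
reaches zero, because there are no downward jumps. So it adds nothing to $\ip f\ell$, and
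the exponential formula, applied conditionally on $\ell^x$, gives the first identity.

For the other two claims, apply Lemma~\ref{count} to $x-\ee$. The class $\cE_+$
contributes nothing, and $\cE_-$ gives the term on $\cE^x_+$. On $\cE_\pm$, let
$(\cO_0,\mathcal U_0)=(v,-b)$, so that $x-\ee$ has overshoot $b$ and $\rho$ becomes
$dv\,\widehat\Pi(db+v)$. The condition $\tau_0^->\zeta$ for $x-\ee$ says that $\el$ does
not exceed $x$. By \eqref{halves} and \eqref{scale}, it has probability
$1_{\{v<x\}}W(x-v)/W(x)$. The variable $e^{-\ip f{\ell(x-\ee)}}$ depends only on the
independent half $\er$, and its mean is $\cW_{f_{x,b}}(b)$ by \eqref{Wf}.
\end{proof}

\end{document}
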